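\documentclass[aps,twocolumn,prl,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Comment on the measurability of the Hamiltonian of mean force:\\ Exact criterion and optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Comment [P. Talkner and P. H\"anggi, Phys. Rev. E {\bf 102}, 066101 (2020)] it is argued that the partition function $Z_S$ of an open system, and with it the Hamiltonian of mean force, in general cannot be found from observations of the system. We determine when it can be found, and at what cost, for a finite quantum system coupled with strength at most $g$ to an unknown finite bath. The answer depends on one number $\eta\in[0,1]$ that is fixed by the system's coupling operators. For $\eta=1$ no experiment on the system improves the worst-case error. For $\eta<1$ the optimal mean square error of $\ln Z_S$ after many runs $N$ lies between $\sinh^2(\eta\beta g)/N$ and $[1+\cosh(\eta\beta g)]^2/N$, and the upper value becomes exact at strong coupling.
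\end{abstract}

\maketitle

The equilibrium thermodynamics of an open system with total Hamiltonian $H_S+H_{SB}+H_B$ follows from the partition function~\cite{CTH09,TH20R}
\begin{equation}
Z_S=\frac{Z_{\rm tot}}{Z_B}=\frac{\Tr e^{-\beta(H_S+H_{SB}+H_B)}}{\Tr_B e^{-\beta H_B}}\:.
\label{ZS}
\end{equation}
Together with the reduced equilibrium state $\rho$ it fixes the Hamiltonian of mean force, $H^*=-\beta^{-1}\ln(Z_S\rho)$. Since $\rho$ can be obtained by tomography, measuring $H^*$ amounts to measuring $Z_S$.

Talkner and H\"anggi pointed out that $\rho$ does not determine $Z_S$~\cite{TH16}. Strasberg and Esposito showed that ratios of $Z_S$ for different system Hamiltonians are nevertheless measurable~\cite{SE}. In their Comment~\cite{TH20}, Talkner and H\"anggi objected that the remaining factor depends on temperature and on global fields $\mu$, so that specific heat and magnetization stay out of reach. They also noted that estimates based on the Jarzynski equality often need unrealistically many data. The Reply~\cite{Reply} accepts that system data are insufficient when $\mu$ acts on the bath. Other work avoids $Z_S$ by defining a different Hamiltonian of mean force~\cite{Rivas,GCR}. These works leave open for which couplings $Z_S$ itself escapes \emph{every} experiment on the system, and how many data are needed otherwise. We answer both questions.

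The observer knows the Hamiltonian $H_S$ of a $d$-level system, a bound $g>0$, and a real linear space $\cA$ of Hermitian system operators such that
\begin{equation}
H_{SB}=\sum_\alpha A_\alpha\otimes B_\alpha\:,\quad A_\alpha\in\cA\:,\quad \|H_{SB}\|\le g\:.
\label{coupling}
\end{equation}
The finite-dimensional Hermitian bath operators $B_\alpha$ and $H_B$ are unknown and cannot be switched. If nothing is known about the form of the coupling, $\cA$ consists of all Hermitian operators.

An experiment consists of $N$ runs. For each run the observer chooses an ancilla, a Hamiltonian $h$ of system and ancilla that replaces $H_S$, and an inverse temperature $\beta'$. The composite is prepared in the Gibbs state of $h+H_{SB}+H_B$, for instance by weak contact with a superbath as in~\cite{SE}. It then evolves in isolation, while the observer applies a finite sequence of control Hamiltonians and measurements to the system, the ancilla and a quantum memory. The memory is not thermalized and may be kept between runs. Ancilla, memory and outcome sets are finite, and all choices may depend on earlier outcomes and on random numbers. This includes state tomography, monitoring of the system and dynamical decoupling.

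Let $\Theta(D,\cE)$ be the set of pairs $(H_{SB},H_B)$ obeying Eq.~(\ref{coupling}) with bath dimension at most $D$ and $\|H_B\|\le\cE$. The best guaranteed mean square error of an estimate $\hat\psi$ of $\ln Z_S$ is
\begin{equation}
\cR_N=\sup_{D,\cE}\;\inf_{\rm experiments}\;\sup_{\Theta(D,\cE)}\big\langle(\hat\psi-\ln Z_S)^2\big\rangle\:.
\label{risk}
\end{equation}
It is governed by
\begin{equation}
\eta=\max\{\lambda_{\min}(A):A\in\cA,\ \|A\|\le1\}\:,\quad x=\eta\beta g\:,
\label{eta}
\end{equation}
where $\lambda_{\min}$ is the smallest eigenvalue. Thus $\eta=1$ exactly if $\cA$ contains the identity, and $\eta=0$ exactly if $\cA$ contains no positive definite operator. Traceless coupling operators give $\eta=0$, and so does coupling through a single level of the system. For one positive definite coupling operator, $\eta$ is the ratio of its extreme eigenvalues. The following three statements are proved in the Supplementary Material.

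(i) If $\eta=1$, then for every $N$
\begin{equation}
\cR_N=(\beta g)^2\:.
\label{imp}
\end{equation}
The same error results from making no measurement and ignoring the coupling.

(ii) If $\eta<1$, then
\begin{equation}
\sinh^2x\le\varliminf_{N\to\infty}N\cR_N\le\varlimsup_{N\to\infty}N\cR_N\le(1+\cosh x)^2\:.
\label{main}
\end{equation}
For $g\to\infty$ at fixed $\beta$, $H_S$ and $\cA\ne\{0\}$, both limits are $(1+\cosh x)^2[1+o(1)]$. At finite $N$,
\begin{equation}
\cR_N\ge\frac{\sinh^2x}{e^3N+4\pi^2e^2\cosh^2x}\:.
\label{lowN}
\end{equation}
Conversely, with a universal constant $c_0$ and for $0<\epsilon\le1$, one has $\cR_N\le\epsilon^2$ as soon as
\begin{equation}
N\ge c_0\cosh^2x\,\big[\epsilon^{-2}+\ln^2(2+\beta g)\big]\:.
\label{upN}
\end{equation}

(iii) If $\eta<1$, it suffices to read the equilibrium population of one ancilla qubit, with a protocol that does not depend on $D$ or $\cE$. For $\eta=0$ such a protocol attains the upper bounds in Eqs.~(\ref{main}) and (\ref{upN}). For $0<\eta<1$ and any $\alpha>0$ it attains a mean square error $\epsilon^2\le1$ in
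\begin{equation}
N\le c_1e^{c_1\beta g}\,\epsilon^{-2-\alpha}
\label{static}
\end{equation}
runs, where $c_1$ depends only on $\eta$ and $\alpha$.

The number $\eta$ measures how far the observer can turn the coupling down. Pinning system and ancilla to a suitable state leaves the bath with the Hamiltonian $H_B+sV$, where $\|V\|\le g$ and $s$ can be set anywhere in $[\eta,1]$. For $\eta=0$ the bare bath is among these, and a qubit can weigh it against the coupled system. For $\eta>0$ the last stretch from $s=\eta$ to $s=0$ must be extrapolated. We do this within each run, for the single bath level that is occupied. The result is a random variable between $e^{-x}$ and $e^{x}$ whose mean is the missing ratio of partition functions. The cost $e^{2x}$ is unavoidable, because a sector that carries half the weight of the bare bath can have weight below $e^{-2x}$ in every accessible Gibbs state.

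Several ingredients are known. Pinning is the Zeno limit of strong continuous control~\cite{FP}. The qubit balance is a physical version of expanded ensembles~\cite{Lyu}, with an offset tuned as in Bennett's method~\cite{Bennett}. Phase estimation has been used to measure work~\cite{RCP}, and adiabatic following of levels is known to minimize the fluctuations of exponentiated work~\cite{XG}. Rare configurations are known to limit exponential averaging~\cite{Jar06,CD}, and lower bounds for sampled partition ratios also rest on instances that look alike at all temperatures~\cite{HK,Guo}. In those problems both Hamiltonians being compared are available. Here the bare bath is unknown and, for $\eta>0$, is never realized.

Consequently, the conclusion of~\cite{TH20} holds against all experiments of the above kind if the coupling operators span the identity, and it fails in every other case. Suppose that the Hamiltonians depend smoothly on $\mu$ and obey Eq.~(\ref{coupling}) with fixed $\cA$ and $g$. For $\eta<1$, $\ln Z_S$ can be measured to any accuracy at each $\beta$ and $\mu$. Difference quotients then give the entropy, specific heat, magnetization and susceptibilities, without knowledge of how $\mu$ acts on the bath. The objection that too many data are needed becomes a theorem for all estimators when $\eta>0$. For $\eta=0$, the number of runs grows at most logarithmically with the coupling.

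Finally, we state the limits of these results. We count equilibrium preparations, not time or control strength. For $0<\eta<1$, the protocol that attains the sharp bound needs long coherent runs. Their duration depends on $D$ and $\cE$, and we give no estimate for it. The protocol of statement (iii) is free of this dependence, but we do not show that it has the optimal exponent. Unbounded couplings are not treated, nor are the fluctuating potentials that form the second topic of~\cite{TH20}.

\onecolumngrid
\section{Supplementary Material}

We set $\hbar=1$ and write $Z_0=\Tr_Se^{-\beta H_S}$ and $f(t)=1/(1+e^{-t})$. We repeatedly use that $X\ge X'$ implies $\Tr e^{-\beta X}\le\Tr e^{-\beta X'}$. In particular,
\begin{equation}
|\ln Z_S-\ln Z_0|\le\beta g\:.
\label{apriori}
\end{equation}
To clip an estimate to an interval means to replace it by the nearest point of that interval. This never increases the error if the interval contains the true value.

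\subsection{Couplings that span the identity}

For $\eta=1$, take a one-dimensional bath with $H_{SB}=\pm g$ and $H_B=\mp g$. Both signs give the same total Hamiltonian, and hence the same statistics in every experiment, while $\ln Z_S=\ln Z_0\mp\beta g$. For one of the signs the mean square error is at least $(\beta g)^2$. By Eq.~(\ref{apriori}), the estimate $\ln Z_0$ attains this value. This proves Eq.~(\ref{imp}).

The derivatives are undetermined as well. A two-level bath with $H_{SB}=a(\mu)\,1\otimes\sigma_z$, $H_B=-a(\mu)\sigma_z$ and $|a|\le g$ has $Z_S=Z_0/\cosh\beta a(\mu)$, although $a(\mu)$ does not occur in the total Hamiltonian.

From now on $\eta<1$.

\subsection{Bath Hamiltonians accessible to the observer}

\subsubsection{The weakest effective coupling}

Let $A_*$ attain the maximum in Eq.~(\ref{eta}), so that $\eta\le A_*\le1$. With $\sigma$ ranging over density matrices and $A$ over the unit ball of $\cA$, the minimax theorem gives
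\begin{equation}
\eta=\max_A\min_\sigma\Tr\sigma A=\min_\sigma\max_A\Tr\sigma A\:.
\end{equation}
For a minimizing $\sigma$, the functional $A\mapsto\Tr\sigma A$ on $\cA$ therefore has norm $\eta$. By the Hahn--Banach theorem it equals $\Tr XA$ for a Hermitian $X$ of trace norm $\eta$. Splitting $X=X_+-X_-$ into its positive and negative parts, we find
\begin{equation}
\eta\le\Tr\sigma A_*=\Tr XA_*\le\Tr X_+=\eta-\Tr X_-\:.
\end{equation}
Hence $X_-=0$, and $X=\eta\sigma'$ for a density matrix $\sigma'$, which is arbitrary if $\eta=0$.

Put $V=\Tr_S\sigma'H_{SB}$, so that $\|V\|\le g$ and $\Tr_S\sigma H_{SB}=\eta V$. For $s\in[\eta,1]$ the density matrices
\begin{equation}
\sigma_s=\frac{(1-s)\sigma+(s-\eta)\sigma'}{1-\eta}\qquad\text{satisfy}\qquad\Tr_S\sigma_sH_{SB}=sV\:.
\label{sigmas}
\end{equation}
They depend only on $\cA$ and are thus known to the observer. We define
\begin{equation}
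K(s)=H_B+sV\:,\qquad Z(s)=\Tr_Be^{-\beta K(s)}\:,\qquad Z(0)=Z_B\:.
\end{equation}

\subsubsection{Pinning}

Let $|u\rangle$ purify $\sigma_s$ with an ancilla of dimension $d_R$, and let $P=|u\rangle\langle u|$ and $Q=1-P$. Denote the partition function of $H_\Lambda=\Lambda Q+H_{SB}+H_B$ by $Z_\Lambda(s)$. The compression of $H_\Lambda$ to the range of $P$ is $K(s)$, so Peierls' inequality gives $Z_\Lambda(s)\ge Z(s)$. On the other hand,
\begin{equation}
PH_{SB}Q+QH_{SB}P\ge-\frac{2g^2}{\Lambda}P-\frac\Lambda2Q\:,
\end{equation}
and therefore $H_\Lambda\ge P[K(s)-2g^2/\Lambda]+Q[H_B+\Lambda/2-g]$. With $Z_B\le e^{\beta g}Z(s)$ we obtain
\begin{equation}
1\le\frac{Z_\Lambda(s)}{Z(s)}\le e^{2\beta g^2/\Lambda}+d\,d_R\,e^{\beta(2g-\Lambda/2)}\:.
\label{pin}
\end{equation}
The convergence for $\Lambda\to\infty$ is thus uniform over all baths. We first work at $\Lambda=\infty$, where the Gibbs state is $P\otimes e^{-\beta K(s)}/Z(s)$, and return to finite $\Lambda$ afterwards.

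\subsection{The free energy balance}

\subsubsection{Tuning the offset}

Add a qubit to the ancilla and choose $\beta'=\beta$ and
\begin{equation}
h=|0\rangle\langle0|\otimes H_S+|1\rangle\langle1|\otimes\big[\Lambda Q-\beta^{-1}(c+\ln d_R)\big]\:,
\label{balance}
\end{equation}
with an adjustable offset $c$. The two qubit states have the weights $d_RZ_{\rm tot}$ and $d_Re^cZ_\Lambda(s)$. At $\Lambda=\infty$ the outcome $0$ therefore has probability $f(y-c)$, where
\begin{equation}
y=\ln[Z_{\rm tot}/Z(s)]\in I_0=[\ln Z_0-2\beta g,\ \ln Z_0+2\beta g]\:.
\end{equation}

Fix $\gamma>0$ and locate $y$ by bisection, starting from $I_0$. In each step, set $c$ to the midpoint of the current interval and make $M$ runs. Keep the upper half if the majority of outcomes is $0$, and the lower half otherwise. If $|y-c|>\gamma$, Hoeffding's inequality bounds the probability of a wrong decision by $\exp[-\frac12M\tanh^2(\gamma/2)]$. If $|y-c|\le\gamma$, both halves lie within distance $\gamma$ of $y$. So, in the absence of wrong decisions, the current interval always stays within distance $\gamma$ of $y$. After $L=\max\{0,\lceil\log_2(4\beta g/\gamma)\rceil\}$ steps its midpoint $c$ satisfies $|c-y|\le2\gamma$, except with probability at most $L\exp[-\frac12M\tanh^2(\gamma/2)]$.

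\subsubsection{The estimator and its error}

Take $s=\eta$ and write $C=\cosh x$. Assume for the moment that each run with outcome $1$ also delivers a random variable $Y$ with
\begin{equation}
e^{-x}\le Y\le e^x\:,\qquad\av{Y}=q\equiv Z_B/Z(\eta)\:.
\label{Y}
\end{equation}
For $\eta=0$ one simply takes $Y=1$. For $\eta>0$, $Y$ is constructed in the next subsection. Averaging $(e^x-Y)(Y-e^{-x})\ge0$ gives
\begin{equation}
\av{Y^2}\le2Cq-1\le C^2q^2\:.
\label{Y2}
\end{equation}

After the bisection, make $n$ further runs at the offset $c+\ln C$. The probability $p$ of outcome $0$ then obeys $p/(1-p)=e^{y-c}/C$. Record $(U,W)=(1,0)$ for outcome $0$ and $(U,W)=(0,Y)$ for outcome $1$. Since $e^y/q=Z_S$,
\begin{equation}
\ln Z_S=c+\ln C+\ln\big[\av{U}/\av{W}\big]\:.
\end{equation}
The estimate $\hat\psi$ is obtained by inserting the sample means $\bar U$ and $\bar W$ and clipping to $I_0$.

Suppose that $|c-y|\le2\gamma$. Because $UW=0$, Eq.~(\ref{Y2}) yields
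\begin{equation}
\Big\langle\Big(\frac U{\av U}-\frac W{\av W}\Big)^2\Big\rangle=\frac{\av{U^2}}{\av U^2}+\frac{\av{W^2}}{\av W^2}\le\frac1p+\frac{C^2}{1-p}=1+C^2+2C\cosh(y-c)\le v\:,
\end{equation}
where $v=(1+C)^2\cosh2\gamma$. The normalized means $\xi=\bar U/\av U$ and $\xi'=\bar W/\av W$ thus satisfy $\av{(\xi-\xi')^2}\le v/n$.

Fix $0<\kappa<1$. Both $\xi$ and $\xi'$ are averages of independent nonnegative variables with mean $1$ and second moment at most $v$. The Chernoff bound, with $e^{-t}\le1-t+t^2/2$ for $t\ge0$, shows that each falls below $1-\kappa$ with probability at most $e^{-n\kappa^2/2v}$. If neither does, $|\ln\xi-\ln\xi'|\le|\xi-\xi'|/(1-\kappa)$. In all other cases the error is at most $4\beta g$. With $N=n+LM$ runs we conclude that
\begin{equation}
\big\langle(\hat\psi-\ln Z_S)^2\big\rangle\le b\equiv\frac{v}{(1-\kappa)^2n}+(4\beta g)^2\Big[2e^{-n\kappa^2/2v}+Le^{-\frac12M\tanh^2(\gamma/2)}\Big]\:.
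\label{b}
\end{equation}

Choosing $M=\lceil\sqrt N\rceil$ and letting first $N\to\infty$ and then $\gamma,\kappa\to0$ gives the upper bound in Eq.~(\ref{main}). For $\gamma=1$ and $\kappa=1/2$, one has $b\le\epsilon^2/2$ with
\begin{equation}
n=O\big(C^2[\epsilon^{-2}+\ln(2+\beta g/\epsilon)]\big)\:,\qquad LM=O\big(\ln(2+\beta g)\ln(2+\beta g/\epsilon)\big)\:.
\end{equation}
Since $\ln(2+\beta g/\epsilon)\le\ln(2+\beta g)+\ln(1/\epsilon)$, this gives Eq.~(\ref{upN}).

For $\eta=0$ only the qubit is read. By Eq.~(\ref{pin}), the error at finite $\Lambda$ then approaches that at $\Lambda=\infty$ uniformly over all baths. This completes the upper bounds for $\eta=0$, including their independence of $D$ and $\cE$.

\subsection{Continuation of a single bath level}

Let $0<\eta<1$. By Rellich's theorem~\cite{Kato}, the Hermitian family $K(s)$ has eigenvalues $E_k(s)$ and orthonormal eigenvectors $\phi_k(s)$ that are analytic for all real $s$. Put $w_k(s)=E_k(s)-E_k(\eta)$. The Hellmann--Feynman formula gives $|w_k(s)|\le g|s-\eta|$.

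After outcome $1$, the bath can be regarded as being in the state $\phi_k(\eta)$ with probability $e^{-\beta E_k(\eta)}/Z(\eta)$. Hence
\begin{equation}
Y=e^{-\beta w_k(0)}
\end{equation}
satisfies Eq.~(\ref{Y}). It remains to measure $w_k(0)$ in a single run, although only $s\ge\eta$ is available.

\subsubsection{A universal extrapolation formula}

We construct, for $m=1,2,\dots$, finitely many nodes $s_0=\eta<s_1<\dots$ and real weights $c_j$, all depending on $m$ but not on the bath, such that
\begin{equation}
\sum_j(s_j-\eta)\le\frac{1-\eta}m\:,\qquad\lim_{m\to\infty}\sum_jc_jw(s_j)=w(0)
\label{extra}
\end{equation}
for every function $w$ that is analytic in a complex neighborhood of $[0,\eta]$. The construction follows the classical summation of power series beyond their disk of convergence.

The map $z=1/(\zeta-\eta)$ sends the complement of $[0,\eta]$ into the plane slit along $(-\infty,-1/\eta]$, and $1/\zeta=z/(1+\eta z)$. By Runge's theorem, there are polynomials $p_m(z)=\sum_ip_{mi}z^i$ that converge to $1/(1+\eta z)$ locally uniformly in the slit plane. By reflection symmetry their coefficients can be taken real. With $s_j=\eta+j\delta_m$, define the weights by partial fractions,
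\begin{equation}
G_m(\zeta)=\sum_ip_{mi}\prod_{j=0}^i\frac1{\zeta-s_j}=\sum_j\frac{c_j}{\zeta-s_j}\:.
\end{equation}
Choose $\delta_m>0$ so small that the first condition in Eq.~(\ref{extra}) holds and that $|G_m(\zeta)-zp_m(z)|\le1/m$ for $|\zeta-\eta|\ge1/m$. Then $G_m(\zeta)\to1/\zeta$ uniformly on any fixed contour surrounding $[0,\eta]$. For large $m$ the contour encloses all nodes. Taking it inside the domain of $w$, we obtain
\begin{equation}
\sum_jc_jw(s_j)=\frac1{2\pi i}\oint d\zeta\,w(\zeta)G_m(\zeta)\longrightarrow w(0)\:.
\end{equation}

\subsubsection{Reading the level shifts in one run}

Let $|u_j\rangle$ purify $\sigma_{s_j}$ and carry an orthogonal ancilla label $j$, with $|u_0\rangle$ the state pinned in Eq.~(\ref{balance}). Then $\langle u_i|H_{SB}|u_j\rangle=\delta_{ij}s_jV$. After outcome $1$, apply the Hamiltonian $\Lambda(1-\Pi)$ with $\Pi=\sum_j|u_j\rangle\langle u_j|$. In the Zeno limit $\Lambda\to\infty$~\cite{FP}, the evolution on the range of $\Pi$ is generated by $\sum_j|u_j\rangle\langle u_j|\otimes K(s_j)$.

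For each $j\ge1$ in turn, prepare a clock in the memory in the uniform superposition of its levels $l=0,\dots,J-1$. By unitaries controlled on the clock, hold system and ancilla in $|u_j\rangle$ for the time $l/g$ and then in $|u_0\rangle$ for the time $(J-l)/g$. For every time $t$,
\begin{equation}
\big\|\big(e^{-itK(s_j)}-e^{-itE_k(s_j)}\big)\phi_k(\eta)\big\|\le2\|\phi_k(s_j)-\phi_k(\eta)\|\:.
\end{equation}
Up to this error and a global phase, the bath remains in $\phi_k(\eta)$ and the clock level $l$ acquires the phase factor $e^{-ilw_k(s_j)/g}$. The errors of the different clocks add. For a fixed bath, $\phi_k$ is Lipschitz continuous on $[\eta,1]$, so by Eq.~(\ref{extra}) the total error is $O(1/m)$. This bound does not depend on $J$.

Now measure each clock in the Fourier basis. For the ideal clock state this is phase estimation~\cite{Cleve}. It returns the phase $w_k(s_j)/g\in[-1,1]$ with an error that tends to zero in probability as $J\to\infty$, uniformly in the phase. We can therefore choose $J=J_m$, independently of the bath, such that the ideal readings $\hat w_j$ obey
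\begin{equation}
\sum_{j\ge1}|c_j|\,|\hat w_j-w_k(s_j)|\le1/m
\end{equation}
with probability at least $1-1/m$. Since $w_k(s_0)=0$, Eq.~(\ref{extra}) shows that $\sum_{j\ge1}c_j\hat w_j$ converges in probability to $w_k(0)$, for every bath and every $k$. We clip this sum to $[-\eta g,\eta g]$, multiply by $-\beta$ and exponentiate. The result $Y_m$ lies in $[e^{-x},e^x]$ and converges in probability to $Y$.

\subsubsection{Uniformity with respect to the bath}

Fix $n$, $M$, $\gamma$ and $\kappa$, and let $r_m$ be the mean square error of the balance protocol with $Y_m$ in place of $Y$. For a given sequence of qubit outcomes, $\hat\psi$ is a bounded continuous function of the values of $Y$. By Eq.~(\ref{b}), $\lim_mr_m\le b$ for every bath.

Each $r_m$ is a continuous function on the compact set $\Theta(D,\cE)$, because the protocol has finitely many outcomes with continuous probabilities. The functions $\max\{r_m-b,0\}$ are thus continuous, uniformly bounded and pointwise convergent to zero. By dominated convergence they tend weakly to zero in the Banach space of continuous functions on $\Theta(D,\cE)$. Mazur's lemma~\cite{Rudin} then provides finite convex combinations of them with arbitrarily small supremum norm. The observer realizes such a combination by drawing $m$ at random before the experiment.

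Only finitely many protocols of finite duration are involved, and the Hamiltonians in $\Theta(D,\cE)$ are uniformly bounded. The limits $\Lambda\to\infty$ of the Gibbs state and of the evolution are therefore uniform on $\Theta(D,\cE)$, and a finite $\Lambda$ changes the error arbitrarily little. We conclude that $\cR_N\le b$. This completes the upper bounds of statement (ii).

\subsection{Lower bounds}

\subsubsection{A rare sector of the bath}

Split the bath into two sectors with projectors $\Pi_1$, $\Pi_2$ and dimensions $m_1$, $m_2$, and set
\begin{equation}
H_{SB}=gA_*\otimes(\Pi_2-\Pi_1)\:,\qquad H_B=-2\eta g\,\Pi_2\:,\qquad\theta=\ln(m_2/m_1)\:.
\end{equation}
In the two sectors, system and ancilla have the Hamiltonians $h-gA_*$ and $h+gA_*-2\eta g$. Since $A_*\ge\eta$, the second is larger than or equal to the first. For every $h$ and $\beta'$, sector 2 is therefore occupied with probability $f(\theta-a)$, where $a=a(h,\beta')\ge0$ does not depend on $\theta$.

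The sector is conserved during a run. Once it is given, neither the initial state of system and ancilla nor their dynamics depends on $\theta$. We help the observer by revealing the sector of each run, with $\chi_i=1$ for sector 2 and $\chi_i=0$ otherwise. The probability of the complete record is then
\begin{equation}
\prod_{i=1}^Nf(\theta-a_i)^{\chi_i}\,[1-f(\theta-a_i)]^{1-\chi_i}
\label{like}
\end{equation}
times a factor independent of $\theta$. Here $a_i$ is determined by the earlier part of the record. This holds for adaptive strategies with quantum memory, and it defines a statistical model for all real $\theta$. The score $\sum_i[\chi_i-f(\theta-a_i)]$ is a sum of martingale differences. Hence the Fisher information is
\begin{equation}
F(\theta)=\sum_i\av{f'(\theta-a_i)}\le Nf'(\min\{\theta,0\})\:.
\end{equation}

With $a_0=a(H_S,\beta)$, the quantity to be estimated is
\begin{equation}
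\psi(\theta)=\ln Z_S={\rm const}+\ln(1+e^{\theta-a_0})-\ln(1+e^{\theta+2x})\:,\qquad-\psi'(\theta)\ge\int_0^{2x}dt\,f'(\theta+t)\:.
\end{equation}
At $\theta_0=-2x$ the integral equals $\frac12\tanh x$, and $f'(\theta_0)=1/(4\cosh^2x)$. Because $|(\ln f')'|\le1$, for $|\theta-\theta_0|\le r$ we have
\begin{equation}
-\psi'(\theta)\ge\tfrac12e^{-r}\tanh x\:,\qquad F(\theta)\le\frac{Ne^r}{4\cosh^2x}\:.
\end{equation}

We use the van Trees inequality~\cite{GL}. For a smooth prior density that vanishes at the ends of its interval and has Fisher information $F_0$, it states that any estimator has a prior-averaged mean square error of at least $(\overline{\psi'})^2/(\overline F+F_0)$. The bars denote prior averages. The prior $r^{-1}\cos^2[\pi(\theta-\theta_0)/2r]$ on $|\theta-\theta_0|\le r$ has $F_0=\pi^2/r^2$. Thus every experiment has, for some $\theta$ in this interval, a mean square error of at least
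\begin{equation}
\frac{e^{-2r}\sinh^2x}{e^rN+4\pi^2r^{-2}\cosh^2x}\:.
\label{vT}
\end{equation}

Only rational values of $e^\theta$ correspond to actual baths. However, we may clip the estimate to the interval given by Eq.~(\ref{apriori}). The score is bounded by $N$ and $|\psi'|\le1$, so the mean square error is Lipschitz in $\theta$ with constant $4(\beta g)^2N+4\beta g$, whatever the experiment. A finite grid of rational values of $e^\theta$ therefore reproduces the bound (\ref{vT}) as closely as desired, and this grid lies in some $\Theta(D,\cE)$. Hence the expression (\ref{vT}) is a lower bound on $\cR_N$.

The choice $r=1$ gives Eq.~(\ref{lowN}). Letting $N\to\infty$ and then $r\to0$ gives the lower bound in Eq.~(\ref{main}). For $\eta>0$ the ratio of the two bounds in Eq.~(\ref{main}) tends to one as $g\to\infty$.

\subsubsection{The constant for $\eta=0$}

If $\eta=0$ and $\cA\ne\{0\}$, choose $A\in\cA$ with $\|A\|=1$ and an eigenvalue $-1$. Set $H_{SB}=gA\otimes\Pi_2$ and $H_B=0$. Equation~(\ref{like}) still holds, now with $a_i$ of either sign, so $F\le N/4$. Moreover,
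\begin{equation}
\psi'(\theta)=f(\theta+t)-f(\theta)\:,\qquad t=\ln\frac{\Tr_Se^{-\beta(H_S+gA)}}{Z_0}\ge\beta g-2\beta\|H_S\|-\ln d\:.
\end{equation}
At $\theta_0=-t/2$ this derivative equals $\tanh(t/4)$. The same argument as before yields $\varliminf N\cR_N\ge4\tanh^2(t/4)$. For $g\to\infty$ this tends to $4=(1+\cosh0)^2$, which completes the proof of statement (ii).

\subsection{Measurements in equilibrium only}

It remains to prove Eq.~(\ref{static}) for $0<\eta<1$. The Duhamel expansion and H\"older's inequality for traces give
\begin{equation}
|Z^{(k)}(s)|\le(\beta g)^kZ(s)\le(\beta g)^ke^{\beta g}Z_B\:,\qquad0\le s\le1\:.
\end{equation}
Take the nodes $s_j=\eta+j(1-\eta)/k$ with $j=0,\dots,k$, and let $l_j$ be the Lagrange weights for extrapolation to $s=0$. The interpolation remainder and the explicit form of the weights give
\begin{equation}
\Big|Z_B-\sum_jl_jZ(s_j)\Big|\le\frac{(\beta g)^{k+1}e^{\beta g}}{(k+1)!}Z_B\:,\qquad\sum_j|l_j|\le\frac1{k!}\Big(\frac{2k}{1-\eta}\Big)^k\le\Gamma\equiv\Big(\frac{2e}{1-\eta}\Big)^k\:.
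\end{equation}

The balance, used at $s=s_j$ with $Y=1$ and $C=1$, estimates $y_j=\ln[Z_{\rm tot}/Z(s_j)]$. It reaches a root mean square error $\epsilon'\le1$ in $O[\epsilon'^{-2}+\ln^2(2+\beta g)]$ runs. By Eq.~(\ref{pin}), this holds at a finite $\Lambda$ that does not depend on the bath. Both $y_j$ and its estimate $\hat y_j$ lie in $I_0$, so that
\begin{equation}
Z_S\,|e^{-\hat y_j}-e^{-y_j}|\le e^{5\beta g}|\hat y_j-y_j|\:.
\end{equation}
We estimate $1/Z_S$ by $\sum_jl_je^{-\hat y_j}$, clipped to $[e^{-\beta g}/Z_0,\,e^{\beta g}/Z_0]$. Passing from the relative error to the error of the logarithm costs at most a factor $e^{2\beta g}$. The root mean square error of $\ln Z_S$ is therefore at most
\begin{equation}
\Gamma e^{7\beta g}\epsilon'+e^{3\beta g}\frac{(\beta g)^{k+1}}{(k+1)!}\le\Gamma e^{7\beta g}\epsilon'+e^{(\nu+3)\beta g}\nu^{-k}
\end{equation}
for any $\nu>1$. Each term is at most $\epsilon/2$ if
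\begin{equation}
k=\Big\lceil\frac{(\nu+3)\beta g+\ln(2/\epsilon)}{\ln\nu}\Big\rceil\:,\qquad\epsilon'=\frac{\epsilon\,e^{-7\beta g}}{2\Gamma}\:.
\end{equation}
Finally, fix $\nu$ by $\ln\nu=4\alpha^{-1}\ln[2e/(1-\eta)]$. Then both $\Gamma^2$ and $k+1$ are bounded by $c'e^{c'\beta g}\epsilon^{-\alpha/2}$, with $c'$ depending only on $\eta$ and $\alpha$. The total number of runs, $(k+1)\,O[\epsilon'^{-2}+\ln^2(2+\beta g)]$, hence obeys Eq.~(\ref{static}).

\end{document}
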